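\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\def\Proof{\noindent{\bf Proof.\ \ }}

\begin{document}

\title[Counting Crossing Splits]{Counting Crossing Splits: A Short Proof of the Three Character Test for Perfect Phylogeny on Three State Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lam, Gusfield, and Sridhar that three state data has a perfect phylogeny whenever each triple of its characters has one. Every state defines a split of the input sequences, and it is enough to discard one state per character so that no two of the remaining splits cross. We show that a counting rule achieves this: discard a state that is crossed by the largest number of legal splits. The proof starts from the definitions and needs no triangulations, no recursive decomposition, and no enumeration of configurations. It also proves the criterion of Shutters and Fern\'andez-Baca in terms of dependent states.
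\end{abstract}

\maketitle

\section{Introduction}

A phylogeny describes how a collection of taxa descended from a common ancestor. When the taxa are given as sequences of character states, a basic question is whether they could have evolved on a tree in which no state arises twice. Such a tree is called a \emph{perfect phylogeny}. For binary characters the answer is classical.

\begin{theorem}[Splits Equivalence Theorem \cite{Bu71,EJM76}] \label{thm:binary}
Binary data fails to have a perfect phylogeny exactly when some two characters exhibit all of the combinations $00$, $01$, $10$, $11$.
\end{theorem}

Fitch \cite{F75} showed that pairs of characters no longer decide the question once a third state is allowed. In 2009, Lam, Gusfield, and Sridhar \cite{LGS11} proved that triples do. Their proof rests on Buneman's characterization of perfect phylogenies by chordal graphs \cite{Bu74}. It classifies the chordless cycles on three characters, adds two kinds of edges to the partition intersection graph, and excludes every remaining type of chordless cycle by a long case analysis. Shutters, Vakati, and Fern\'andez-Baca \cite{SVF13} later gave an independent proof, which draws on the structural results behind the divide and conquer algorithm of Kannan and Warnow \cite{KW94}.

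A second line of work reduces three states to two. Dress and Steel \cite{DS92} showed that a perfect phylogeny exists exactly when two states can be selected from each character so that the selected states, viewed as binary characters, are pairwise compatible. Gusfield and Wu \cite{GW09} expressed this selection as an instance of 2-SAT. Shutters and Fern\'andez-Baca \cite{SF12} identified certain \emph{dependent} states that can never be selected, and showed that pairwise compatible data has a perfect phylogeny exactly when no character has two of them. They deduced the hard direction of this criterion from the theorem and the list of obstruction sets in \cite{LGS11}. The construction of Gysel, Lam, and Gusfield \cite{GLG12}, which works with minimal separators, also builds on \cite{LGS11}.

Here we prove the criterion of \cite{SF12} directly and read off the theorem on triples from it. We do this by
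\begin{enumerate}
\item recalling why two dependent states of one character give an obstruction on three characters (Section \ref{sec:three}),
\item showing that in all other cases the Dress--Steel selection can be made by counting crossings (Section \ref{sec:count}), and
\item building the tree from the selected states (Section \ref{sec:tree}).
\end{enumerate}
Steps (1) and (3) are known from \cite{SF12} and \cite{DS92}. We include their proofs, so that the argument relies on no outside result, not even Theorem \ref{thm:binary}. The contribution of this paper is step (2), in which three lemmas of a few lines each replace the structural analysis of the earlier proofs.

\section{Perfect Phylogenies and Legal Splits}

Let $S$ be the set of rows of a finite matrix with entries in $\{0,1,2\}$. The columns are the \emph{characters} and the entries are their \emph{states}. A \emph{perfect phylogeny} for $S$ is a tree $T$, together with a state of every character at every vertex, such that
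\begin{enumerate}
\item each row is assigned its own leaf, which carries the states of that row, and
\item for each character, the vertices carrying any one state induce a connected subgraph of $T$.
\end{enumerate}
A perfect phylogeny for a subset of the characters is defined by ignoring the other columns. Rows may then become equal, which is harmless, since a leaf can be duplicated.

Each character partitions $S$ into three \emph{blocks}, one for each state. We allow empty blocks, so characters with fewer than three states need no separate treatment. A \emph{split} is an unordered pair $\{Y, S\setminus Y\}$ with $Y \subseteq S$.

\begin{definition}
Let $Y,Z \subseteq S$.
\begin{enumerate}
\item $Y$ \emph{cuts} $Z$ if $Z$ has a row in $Y$ and a row outside $Y$.
\item $Y$ \emph{crosses} $Z$ if $Y$ cuts both $Z$ and $S \setminus Z$.
\item $Y$ is \emph{legal} if it cuts at most one block of each character, and \emph{illegal} otherwise.
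\end{enumerate}
\end{definition}

Crossing means that all four combinations of membership in $Y$ and $Z$ occur, so it is a symmetric relation. None of the three notions changes when $Y$ is replaced by $S \setminus Y$. We may therefore speak of legal splits, and of a split crossing a block.

Legality is the condition on splits that underlies the algorithms of Agarwala and Fern\'andez-Baca \cite{AF94} and Kannan and Warnow \cite{KW97}. A set that cuts two blocks of one character crosses both, since each block lies in the complement of the other. Hence the illegal blocks are precisely the dependent states of \cite{SF12}.

The equivalence of (i) and (ii) below is the main theorem of \cite{LGS11}. Condition (iii) is the criterion of \cite{SF12}, here without the assumption of pairwise compatibility.

\begin{theorem} \label{thm:main}
For input $S$ with at most three states per character, the following are equivalent.
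\begin{enumerate}
\item[(i)] $S$ has a perfect phylogeny.
\item[(ii)] Every set of at most three characters has a perfect phylogeny.
\item[(iii)] Every character has at most one illegal block.
\end{enumerate}
\end{theorem}

A perfect phylogeny remains one when characters are erased. So (i) implies (ii), and if there are at least three characters, it makes no difference whether (ii) says ``at most three'' or ``exactly three.'' The next two sections show that (ii) implies (iii) and that (iii) implies (i).

\section{Illegal Blocks and Obstruction Sets on Three Characters} \label{sec:three}

\begin{lemma}[\cite{SF12}] \label{lemma:obstruction}
Let $A$ and $A'$ be different blocks of a character $a$. If $A$ cuts two blocks of a character $b$, and $A'$ cuts two blocks of a character $c$ (possibly $c=b$), then $\{a,b,c\}$ has no perfect phylogeny.
\end{lemma}

\Proof Suppose $T$ is one. Contracting the subtree of each state of $a$ gives a tree on two or three vertices, which has at most one non-leaf. By symmetry, we may assume that the state of $A$ becomes a leaf. Then a single edge $e$ of $T$ separates the rows in $A$ from all other rows. If $A$ cuts a block $B$ of $b$, then the path between some two rows of $B$ passes through $e$, so both ends of $e$ carry the state of $B$. This can hold for only one block of $b$, a contradiction. \qed

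\medskip

Thus (ii) implies (iii).

\section{Sufficiency of the Test} \label{sec:sufficient}

Throughout this section we assume (iii).

\subsection{Counting Crossings} \label{sec:count}

We first record how a legal set can cross a block.

\begin{observation} \label{obs:shape}
Let $A,A',A''$ be the blocks of a character. A legal set that crosses $A$ contains one of $A',A''$ and is disjoint from the other.
\end{observation}

Indeed, such a set cuts $A$, so it cuts neither $A'$ nor $A''$, and yet it cuts $A' \cup A''$. By passing to its complement if necessary, we can choose which of the two blocks it contains.

\begin{lemma} \label{lemma:cross}
If legal sets $Y$ and $Z$ cross different blocks of the same character, then $Y$ crosses $Z$.
\end{lemma}

\Proof Let the blocks be $A,A',A''$, where $Y$ crosses $A$ and $Z$ crosses $A'$. By Observation \ref{obs:shape}, we may assume that $A' \subseteq Y$, that $A \subseteq Z$, and that $A''$ is disjoint from both $Y$ and $Z$. Since $Y$ cuts $A$, it cuts $Z$. The set $S \setminus Z$ contains a row of $A'$, which is in $Y$. It also contains $A''$, which lies outside $Y$ and is nonempty because $Y$ cuts $A' \cup A''$. So $Y$ cuts $S \setminus Z$ as well. \qed

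\begin{definition}
For a block $A$, let $d(A)$ be the number of legal splits that cross $A$.
\end{definition}

\begin{lemma} \label{lemma:max}
Let $A,A',A''$ be the blocks of a character. If $A$ is illegal, then $d(A) \geq 1$, while $d(A') \leq 1$ and $d(A'') \leq 1$.
\end{lemma}

\Proof Choose a character with blocks $B,B',B''$ such that $A$ cuts $B$ and $B'$. Then $A$ crosses both $B$ and $B'$, and one of them is legal by (iii). Hence $d(A) \geq 1$.

By symmetry, it remains to bound $d(A')$. The block $A'$ is legal by (iii). It cannot meet both $B$ and $B'$, for these also meet $A$, and $A'$ would cut both. Say $A'$ is disjoint from $B'$. Then $A' \subseteq B \cup B''$, and $B'$ meets both $A$ and $A''$.

Now take any legal split crossing $A'$. By Observation \ref{obs:shape}, it has a side $Y$ that contains $A$ and is disjoint from $A''$. This set cuts $B'$, so it cuts neither $B$ nor $B''$. Since $B$ meets $A$, we have $B \subseteq Y$. Since $A' \not\subseteq Y$, we then have $B'' \cap Y = \emptyset$. Therefore $Y = A \cup (A' \cap B)$, and the split is unique. \qed

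\begin{lemma} \label{lemma:select}
One block can be discarded from each character so that no two of the remaining blocks cross.
\end{lemma}

\Proof From each character discard a block with the largest value of $d$, choosing the illegal block if there is one. Lemma \ref{lemma:max} allows this choice, and by (iii) all remaining blocks are legal.

Suppose that remaining blocks $A$ and $B$ cross, and let $B^*$ be the block discarded from the character of $B$. By Lemma \ref{lemma:cross}, every legal split that crosses $B^*$ also crosses $A$. In addition, the legal split $\{B, S \setminus B\}$ crosses $A$, but it does not cross $B^*$, which is disjoint from $B$. Hence
$$ d(A) > d(B^*) \geq d(B). $$
Exchanging the roles of $A$ and $B$ gives $d(B) > d(A)$, a contradiction. \qed

\subsection{Building the Tree} \label{sec:tree}

The last step is the standard construction of a tree from splits that do not cross.

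\begin{lemma}[\cite{Bu71,DS92}] \label{lemma:tree}
If two blocks are kept from each character and no two kept blocks cross, then $S$ has a perfect phylogeny.
\end{lemma}

\Proof We may assume $|S| \geq 2$. Fix a row $s$. For each kept block $A$ other than $\emptyset$ and $S$, take whichever of $A$ and $S \setminus A$ omits $s$. Any two of these sets are nested or disjoint, because they do not cross and $s$ lies outside both. Add $S$ and all singletons to this family, and join each member other than $S$ to the smallest member properly containing it. The result is a tree $T$ whose leaves are the singletons, which we identify with the rows. Each kept block other than $\emptyset$ and $S$ is separated from its complement by an edge of $T$.

Fix a character, and for each of its nonempty blocks $A$ let $T_A$ be the smallest subtree containing the rows of $A$. Of any two such blocks at least one is kept, and its edge separates the two subtrees. The subtrees $T_A$ are therefore pairwise disjoint. Give the vertices of $T_A$ the state of $A$. Then, while some vertex has no state, choose such a vertex adjacent to a vertex that has one, and copy that state. Each state stays connected. Doing this for every character makes $T$ a perfect phylogeny. \qed

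\medskip

Lemmas \ref{lemma:select} and \ref{lemma:tree} show that (iii) implies (i). This completes the proof of Theorem \ref{thm:main}.

\section{Fitch's Example}

We illustrate both outcomes of the test on five rows $1,\ldots,5$, writing each character as a list of its blocks. Fitch's example \cite{F75} (see also \cite{IJK19}) is
$$ a = 12\,|\,34\,|\,5, \qquad b = 1\,|\,23\,|\,45, \qquad c = 15\,|\,24\,|\,3. $$
Block $34$ cuts two blocks of $b$, and block $12$ cuts two blocks of $c$, so by Lemma \ref{lemma:obstruction} there is no perfect phylogeny. However, the blocks of the pairs $\{a,b\}$, $\{a,c\}$, and $\{b,c\}$ are intervals in the orders $12345$, $51243$, and $15423$, respectively. Attaching the rows along a path in the appropriate order gives a perfect phylogeny for each pair. The number three in Theorem \ref{thm:main} therefore cannot be lowered.

Now replace $c$ by $c' = 1\,|\,234\,|\,5$. The only illegal blocks are $34$ and $23$, and these are discarded. All blocks of $c'$ are legal, but the choice among them still matters, since $234$ crosses the kept block $12$. No split crosses a singleton, so the counting rule discards $234$. The resulting tree has two internal edges, which separate $12$ and $45$ from the other rows.

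\section{Conclusion}

We have reduced the three character test to two facts about legal splits. Two legal splits that cross different blocks of a character cross each other, and under condition (iii) an illegal block is crossed at least as often as the other blocks of its character. Together these give an explicit solution of the selection problem of Dress and Steel whenever no triple of characters is an obstruction.

Both facts depend on Observation \ref{obs:shape}, which uses that only two blocks lie outside a given one, and the situation for more states is known to be different. Habib and To \cite{HT11} found a minimal obstruction set of five characters on four states. Shutters, Vakati, and Fern\'andez-Baca \cite{SVF13} found minimal obstruction sets whose size grows quadratically with the number of states. Van Iersel, Jones, and Kelk \cite{IJK19} showed that for eight states their size is unbounded. To our knowledge, it remains open whether a bound exists for four to seven states.

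\end{document}
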